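\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\bl}{\bullet}
\newcommand{\Q}{Q^{\vee}}
\newcommand{\ad}{\alpha^{\vee}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ch}{ch}

\begin{document}
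\title{A Petrie theorem for monotone symplectic flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every Lie type, the analogue of Petrie's conjecture for complete flag manifolds in the monotone symplectic category. If a monotone symplectic manifold homotopy equivalent to $G/B$ carries a Hamiltonian torus action with isolated fixed points, then it has the Chern classes, isotropy weights and integral equivariant cohomology of a linear action on $G/B$. It also has the same equivariant quantum cohomology ring. The proof uses the equivariant Seidel homomorphism and Morse theory on isotropy submanifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

\subsection{Main results}\label{1a}
Let $X=G/B$ be the complete flag manifold of a simply-connected complex semisimple group of rank $r$, and let $T$ be a maximal compact torus of the adjoint group. An action of a compact torus $S$ on $X$ is \emph{linear} if it comes from a homomorphism $\xi:S\to T$.

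By a \emph{monotone cohomology flag manifold} we mean a closed simply-connected symplectic manifold $(M,\omega)$ such that
\[ [\omega]=c_1(M),\qquad w_2(M)=0,\qquad H^{\bl}(M;\ZZ)\simeq H^{\bl}(X;\ZZ)\text{ as graded rings}.\]
The last two conditions hold whenever $M$ is homotopy equivalent to $X$. Nothing is assumed about the Pontryagin classes or the Gromov--Witten invariants of $M$.

We call a Hamiltonian $S$-action on $M$ \emph{nondegenerate} if every non-zero class in $H^2_S(M;\QQ)$ has non-zero restriction to some fixed point. Every action with isolated fixed points is nondegenerate.

\begin{mainthm}\label{thmA}
Let $M$ be a monotone cohomology flag manifold with a nondegenerate Hamiltonian action of a torus $S$. There exist a linear $S$-action on $X$ and an isomorphism of graded $H_S^{\bl}(\pt;\ZZ)$-algebras
\[ \Phi:H_S^{\bl}(X;\ZZ)\xrightarrow{\sim}H_S^{\bl}(M;\ZZ)\]
with the following properties.
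\begin{enumerate}
\item $\Phi$ sends the total equivariant Chern class of $X$ to that of $M$.
\item For some $n_1,\ldots,n_r\in\QQ^{\times}$, the substitution $q_i\mapsto n_iq_i$ extends $\Phi$ to a ring isomorphism $QH_S^{\bl}(X;\QQ)\simeq QH_S^{\bl}(M;\QQ)$.
\end{enumerate}
\end{mainthm}

If $G$ is simple, every non-trivial linear action is nondegenerate. For non-trivial actions, nondegeneracy is then necessary as well as sufficient for the conclusion. On the flag manifold itself no such hypothesis is needed.

\begin{mainthm}\label{thmB}
The conclusions of Theorem \ref{thmA} hold for every Hamiltonian torus action on $M=G/B$ with its invariant monotone K\"ahler form.
\end{mainthm}

Part (1) of the following consequence is the statement that corresponds to Petrie's conjecture.

\begin{maincor}\label{corC}
Let $M$ be as in Theorem \ref{thmA} or Theorem \ref{thmB}.
\begin{enumerate}
\item There is a ring isomorphism $H^{\bl}(X;\ZZ)\simeq H^{\bl}(M;\ZZ)$ preserving the total Chern class. In particular, all Pontryagin classes of $M$ of positive degree vanish.
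\item The fixed components of $M$ correspond bijectively to those of a linear action on $X$, and corresponding components have the same isotropy weights.
\item $QH_S^{\bl}(M;\QQ)$ is isomorphic to the base change, along $\xi$, of the coordinate ring of the open stratum $\mathcal{Y}_B$ of the Peterson scheme of the Langlands dual group.
\end{enumerate}
\end{maincor}

Monotonicity cannot be dropped, and Theorem \ref{thmB} fails for partial flag manifolds; see Section \ref{1c}. We do not know whether the condition $w_2(M)=0$ can be omitted, or whether a manifold other than $G/B$ can carry a degenerate non-trivial action when $G$ is simple. We also do not determine the numbers $n_i$ in Theorem \ref{thmA}. In Theorem \ref{thmB} they are equal to 1.

\subsection{History}\label{1b}
Petrie \cite{Petrie} conjectured that a homotopy complex projective space with a non-trivial circle action has the standard Pontryagin classes. Partial results include those of Hattori \cite{Hattori} and of Dessai and Wilking \cite{DW}. Tolman \cite{Tolman} introduced the symplectic form of the problem. For a Hamiltonian manifold with the cohomology of a given model, it consists of two questions.
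\begin{enumerate}
\item \textbf{Characteristic classes.} Are the Chern classes those of the model?
\item \textbf{Linearity.} Are the weights and the equivariant cohomology those of a standard action on the model?
\end{enumerate}

The work on these questions has concentrated on models with second Betti number one. Tolman answered them in dimension six. Godinho and Sabatini \cite{GS} and Jang and Tolman \cite{JT} treated dimension eight with five fixed points. Li \cite{Li} studied projective spaces and odd-dimensional quadrics in all dimensions.

Less is known when the model is $G/B$. Gromov \cite{Gromov} determined the homotopy type of the symplectomorphism group of the monotone $S^2\times S^2$. Tolman and Weitsman \cite{TW} showed that a semifree Hamiltonian circle action with isolated fixed points has the cohomology and Chern classes of $(S^2)^r$. In dimension six, Cho \cite{Cho} classified the monotone semifree circle actions, and Charton and Kessler \cite{CK} treated the monotone GKM actions. Hauschild \cite{Hauschild} studied actions of the whole compact form of $G$. To our knowledge, neither question had been answered for general circle actions on a flag manifold of dimension greater than six.

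Several ideas in our proof have precedents. Seidel \cite{Seidel99} used Gromov--Witten invariants of minimal classes to restrict the cohomology rings of symplectic fibrations. That the quadratic relation governs the quantum cohomology of $G/B$ goes back to Kim \cite{Kim}; see also \cite{Mare}. Shift operators are an equivariant form of Seidel's homomorphism \cite{Seidel97}. They were developed algebraically in \cite{BMO,Iritani} and symplectically in \cite{LJ,GMP}. Comparing Euler classes with those of a linear model is the method of \cite{Petrie,Hattori}, where it is carried out in $K$-theory.

\subsection{Example: the flag threefold}\label{1c}
Let $G=\mathbf{SL}_3$. At a fixed point of a linear action, one of the three weights is the sum of the other two. By Theorem \ref{thmB}, the same holds for every Hamiltonian torus action preserving the monotone form.

This fails for other symplectic forms. Let $E$ be the cokernel of
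\[ (z_0,z_1,z_2^3):\OO_{\PP^2}\to \OO(1)\oplus\OO(1)\oplus\OO(3).\]
It is a rank-two bundle with $c(E(-1))=1+3h+3h^2=c(T\PP^2)$. Hence the projective manifold $\PP(E)$ is diffeomorphic to $\PP(T\PP^2)=G/B$. The torus of $\PP^2$ acts on $\PP(E)$ with six fixed points. If $u_1,u_2$ are the weights of $\PP^2$ at $[1:0:0]$, then one of the fixed points above it has weights $u_1$, $u_2$ and $u_1-3u_2$. None of these is the sum of the other two.

\begin{remark}
The flag manifold $Fl(1,2;4)$ is the bundle $\PP(T\PP^3)$ of tangent lines. Let $D\subset T\PP^3$ be a contact distribution. Then $Fl(1,2;4)$ degenerates to $\PP(D\oplus\OO(2))$; compare \cite{WW}. The latter has anticanonical class $3(\zeta+2h)+2h$, where $\zeta$ is the relative hyperplane class. This class is ample because $D^*(2)\oplus\OO$ is globally generated. By Moser's argument, the two manifolds are symplectomorphic for their monotone forms.

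The circle scaling $\OO(2)$ has the fixed component $\PP(D)$, of complex dimension four. The fixed components of a non-trivial linear circle action are flag manifolds of proper Levi subgroups of $\mathbf{SL}_4$, and have dimension at most three. Thus Theorem \ref{thmB} does not extend to all $G/P$.
\end{remark}

\subsection{Organization}
Section \ref{2} fixes notation and collects standard facts. In Section \ref{3}, shift operators are used to show that every non-zero divisor class has a quantum correction. In Section \ref{4}, these corrections produce an action of the Weyl group on $H_S^{\bl}(M)$, which determines the rational equivariant cohomology and the quantum product. Section \ref{5} identifies the normal bundles of the fixed components. The main results are proved in Section \ref{6}. Appendix \ref{app} contains two lemmas on linear actions.

\section{Preliminaries}\label{2}

\subsection{Notation}\label{2a}
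Cohomology has rational coefficients unless otherwise indicated, and we put $H_S:=H_S^{\bl}(\pt)$. Let $W$ be the Weyl group, $P$ the weight lattice and $\Q$ the coroot lattice of $G$. Let $R^+$ be the set of positive roots, $N:=|R^+|$ and $2\rho:=\sum_{\alpha\in R^+}\alpha$. The simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$ and $\varpi_i$. Put $V:=P\otimes\QQ$.

We identify $H^2(X;\ZZ)=P$ and $H_2(X;\ZZ)=\Q$ so that the Schubert curves have classes $\ad_i$. Then $H^{\bl}(X)=\sym V/I$, where $I$ is generated by the $W$-invariants of positive degree. We have $c_1(X)=2\rho$ and
\begin{equation}\label{vol}
\int_X x^N=N!\prod_{\alpha\in R^+}\frac{\pair{x}{\ad}}{\pair{\rho}{\ad}}\qquad(x\in V).
\end{equation}

Let $M$ be a monotone cohomology flag manifold, and identify $H^{\bl}(M;\ZZ)$ with $H^{\bl}(X;\ZZ)$. Since $c_1(M)^N\neq0$, the weight $c_1(M)$ is regular by \eqref{vol}. We change the identification by an element of $W$ to make it dominant. Since $w_2(M)=0$, it lies in $2P$. Hence
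\begin{equation}\label{even}
\pair{c_1(M)}{\ad_i}\in\{2,4,6,\ldots\}\qquad(1\leqslant i\leqslant r).
\end{equation}
In the situation of Theorem \ref{thmB}, we take the identification to be the identity.

\subsection{Linear actions}\label{2b}
Homomorphisms $S\to T$ correspond to linear maps $\xi:V\to H_S^2$ which send roots to integral classes. For the associated linear action, Borel's presentation reads
\begin{equation}\label{borel}
H_S^{\bl}(X)=H_S\otimes_{(\sym V)^W}\sym V,\qquad c^S(X)=\prod_{\alpha\in R^+}(1+\alpha),
\end{equation}
where $(\sym V)^W$ acts on $H_S$ through $\xi$. The fixed components $X_{\eta}$ are indexed by $\eta\in W\xi$, and $x\in V$ restricts to $\eta(x)$ at each point of $X_{\eta}$.

The group $W$ acts on $X$ by $S$-equivariant diffeomorphisms, inducing its usual action on $\sym V$. Let $\pi_i$ be the $\PP^1$-fibration of $X$ with fibre class $\ad_i$. The operator $\partial_i:=\pi_i^*\pi_{i*}$ satisfies $\alpha_i\partial_i=1-s_i$; see \cite{BGG}.

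\subsection{Hamiltonian actions}\label{2c}
We use the following results of Kirwan \cite{Kirwan}; see also \cite[Section 2]{Tolman}.

\begin{lemma}\label{kirwan}
Let $Y$ be a closed Hamiltonian $S$-manifold, not necessarily connected.
\begin{enumerate}
\item $H_S^{\bl}(Y)$ is a free $H_S$-module, and its quotient by $H_S^{>0}\cdot H_S^{\bl}(Y)$ is $H^{\bl}(Y)$.
\item The restriction $H_S^{\bl}(Y)\to H_S^{\bl}(Y^S)$ is injective. It becomes bijective after inverting the non-zero homogeneous elements of $H_S$.
\item Suppose $S=S^1$, and let $F$ be a fixed component. Consider the classes which vanish on all fixed components with smaller moment value than $F$. Their restrictions to $F$ form the ideal generated by the equivariant Euler class of the negative-weight part of the normal bundle. The same holds with ``larger'' and ``positive''.\hfill$\square$
\end{enumerate}
\end{lemma}

By (2), actions with isolated fixed points are nondegenerate. It also follows from (2) that the graded $H_S$-algebra homomorphisms $H_S^{\bl}(Y)\to H_S$ are the restrictions to fixed points, one for each fixed component.

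\subsection{Equivariant quantum cohomology}\label{2d}
Let $M$ be a closed simply-connected monotone Hamiltonian $S$-manifold. The equivariant quantum product $\star$ is graded, commutative, associative, unital and $H_S$-bilinear \cite{Givental,Lu}. It reduces to the ordinary quantum product modulo $H_S^{>0}$. By the divisor axiom,
\begin{equation}\label{divisor}
x\star a=xa+\sum_{\beta}\pair{x}{\beta}\,q^{\beta}A_{\beta}(a)\qquad(x\in H_S^2(M),\ a\in H_S^{\bl}(M)).
\end{equation}
Here $\beta$ runs over the classes in $H_2(M;\ZZ)$ with $c_1(\beta)>0$. The operator $A_{\beta}$ is $H_S$-linear of degree $2-2c_1(\beta)$, it satisfies $A_{\beta}(1)=0$, and it vanishes for all but finitely many $\beta$. When $H_2(M;\ZZ)=\Q$, we write $q_i:=q^{\ad_i}$.

\section{Liebenschutz-Jones's theorem}\label{3}
In this section, $M$ is any closed simply-connected monotone symplectic manifold with a Hamiltonian $S$-action.

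\subsection{Statement}\label{3a}
Choose a fixed point $o\in M$. For $y\in H^2(M)$, let $y^o\in H_S^2(M)$ be the lift which vanishes at $o$. Let $z$ be a variable of degree two. Denote by $\mathcal{Q}$ the graded module of Novikov series $\sum_{\beta}q^{\beta}a_{\beta}$ with $a_{\beta}\in H_S^{\bl}(M)[z]$. The quantum connection on $\mathcal{Q}$ is
\[ \nabla_y(q^{\beta}a):=\pair{y}{\beta}\,z\,q^{\beta}a+q^{\beta}\,y^o\star a.\]
For a cocharacter $\sigma$ of $S$, let $f\mapsto f^{\sigma}$ be the automorphism of $H_S[z]$ which fixes $z$ and sends $\ell\in H_S^2$ to $\ell+\pair{\ell}{\sigma}z$.

\begin{theorem}[\cite{LJ}]\label{shift}
For every cocharacter $\sigma$, there is a homogeneous bijection $\Sh:\mathcal{Q}\to\mathcal{Q}$, linear over the Novikov ring, such that
\[ \Sh(fa)=f^{\sigma}\,\Sh(a)\quad\text{ and }\quad \Sh\circ\nabla_y=\nabla_y\circ\Sh\]
for all $f\in H_S[z]$, $a\in\mathcal{Q}$ and $y\in H^2(M)$.\hfill$\square$
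\end{theorem}

This is the flat shift operator of \cite[Section 1.3]{LJ} in the case of a closed manifold, where Floer cohomology is quantum cohomology. It is the composition of the equivariant Seidel isomorphism, a reparametrization of the acting torus, and a continuation map. The last of these is invertible because $M$ is closed.

\subsection{Divisor classes without quantum corrections}\label{3b}

\begin{proposition}\label{correction}
Suppose the action is nondegenerate. If $y\in H^2(M)$ satisfies $\pair{y}{\beta}=0$ whenever $A_{\beta}\neq0$, then $y=0$.
\end{proposition}
\begin{proof}
Suppose $y\neq 0$. For a fixed component $F$, let $\ell_F\in H_S^2$ be the restriction of $y^o$ to a point of $F$. Some $\ell_F$ is non-zero, so we can choose $\sigma$ with $\pair{\ell_F}{\sigma}\neq0$ for some $F$. Let $\mathcal{Z}$ be the set of fixed components with $\pair{\ell_F}{\sigma}=0$. It contains the component of $o$, but not all components.

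For $a\in H_S^{\bl}(M)[z]$, write $\Sh(a)=\sum_{\beta}q^{\beta}\Sh_{\beta}(a)$. By \eqref{divisor}, quantum multiplication by $y^o$ is the cup product. The relation $\Sh\nabla_y=\nabla_y\Sh$ therefore gives $\Sh_{\beta}(y^oa)=(y^o+\pair{y}{\beta}z)\,\Sh_{\beta}(a)$. Hence, for $\ell\in H_S^2$ and $m\geqslant0$,
\begin{equation}\label{eigen}
\Sh_{\beta}\big((y^o-\ell)^ma\big)=\big(y^o-\ell+(\pair{y}{\beta}-\pair{\ell}{\sigma})z\big)^m\,\Sh_{\beta}(a).
\end{equation}

By Lemma \ref{kirwan}(2), there are a non-zero homogeneous $f\in H_S$ and classes $a_F\in H_S^{\bl}(M)$ such that $a_F$ restricts to $f$ on $F$ and to zero on the other components. Then $\sum_Fa_F=f$, and $a_F$ is killed by a power of $y^o-\ell_F$. A polynomial in $z$ whose leading coefficient is a non-zero rational number is not a zero divisor. So \eqref{eigen} shows that
\[ \Sh_{\beta}(a_F)=0\quad\text{ unless }\quad\pair{y}{\beta}=\pair{\ell_F}{\sigma}.\]
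Put $b:=\sum_{\pair{y}{\beta}=0}q^{\beta}\Sh_{\beta}(1)\in\mathcal{Q}$. We obtain
\[ \Sh\Big(\sum_{F\in\mathcal{Z}}a_F\Big)=\sum_{\pair{y}{\beta}=0}q^{\beta}\Sh_{\beta}(f)=f^{\sigma}b=\Sh\big(f\cdot\Sh^{-1}b\big).\]
As $\Sh$ is injective, $\sum_{F\in\mathcal{Z}}a_F=f\cdot\Sh^{-1}b$. The coefficient of $q^0z^0$ in $\Sh^{-1}b$ is thus a class in $H_S^0(M)$ which restricts to 1 on the components in $\mathcal{Z}$ and to 0 on the others. This is impossible because $M$ is connected.
\end{proof}

\section{The cohomology rings}\label{4}
From now on, $M$ is a monotone cohomology flag manifold with a Hamiltonian $S$-action.

\subsection{A recursion}\label{4a}
Fix a positive definite $W$-invariant form on $V$, and let $\{x_j\}$ and $\{x^j\}$ be dual bases. For $\beta\in\Q\setminus\{0\}$, put
\[ \beta^{\sharp}:=\sum_j\pair{x_j}{\beta}x^j,\qquad |\beta|^2:=\pair{\beta^{\sharp}}{\beta},\qquad s_{\beta}(x):=x-\frac{2\pair{x}{\beta}}{|\beta|^2}\beta^{\sharp}.\]

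The class $\sum_jx_jx^j$ vanishes in $H^4(M)$. So, for any linear lift $V\to H_S^2(M)$, it is equal to $\sum_j\ell_jx^j+c$ with $\ell_j\in H_S^2$ and $c\in H_S^4$. After subtracting $\ell_j/2$ from the lift of $x_j$, we have
\begin{equation}\label{quad}
\Omega:=\sum_jx_jx^j\in H_S^4.
\end{equation}
We fix this lift and use it to regard elements of $\sym V$ as equivariant classes. By Lemma \ref{kirwan}(1), $V$ generates $H_S^{\bl}(M)$ as an $H_S$-algebra.

Let $y\in V$. The class $A_{\beta}(y)$ has degree $4-2c_1(\beta)$, and $c_1(\beta)$ is even. So it vanishes unless $c_1(\beta)=2$, in which case it is a number. By the commutativity of $\star$, there are $n_{\beta}\in\QQ$ such that
\[ A_{\beta}(y)=n_{\beta}\pair{y}{\beta}.\]
These numbers can be read off from the non-equivariant quantum product, so they do not depend on the action. Define
\[ \Sigma:=\{\beta\mid n_{\beta}\neq0\}\subset\{\beta\mid c_1(\beta)=2\}.\]
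For $M=X$, the quantum Chevalley formula \cite{FW} gives $\Sigma=\{\ad_1,\ldots,\ad_r\}$ and $n_{\ad_i}=1$.

\begin{lemma}\label{recursion}
For $x\in V$ and $a\in H_S^{\bl}(M)$, we have
\begin{equation}\label{rec}
A_{\beta}(xa)=s_{\beta}(x)A_{\beta}(a)+n_{\beta}\pair{x}{\beta}\,a+\sum_{\beta_1+\beta_2=\beta}C(x,\beta_1,\beta_2)\,A_{\beta_1}A_{\beta_2}(a).
\end{equation}
The rational numbers $C(x,\beta_1,\beta_2)$ depend only on their arguments and the form on $V$.
\end{lemma}
\begin{proof}
By \eqref{divisor} and \eqref{quad}, the element $\sum_jx_j\star x^j$ is the scalar $\Omega+\sum_{\beta}n_{\beta}|\beta|^2q^{\beta}$. Associativity and commutativity give the operator identities
\[ \sum_j(x_j\star)\circ(x^j\star)=\Omega+\sum_{\beta}n_{\beta}|\beta|^2q^{\beta}\quad\text{ and }\quad[x\star,\,y\star]=0.\]
Take the coefficients of $q^{\beta}$, with $y=\beta^{\sharp}$ and $\pair{x}{\beta}=0$ in the second identity. Modulo universal linear combinations of the products $A_{\beta_1}A_{\beta_2}$, we get
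\[ A_{\beta}\circ\beta^{\sharp}+\beta^{\sharp}\circ A_{\beta}\equiv n_{\beta}|\beta|^2\quad\text{ and }\quad|\beta|^2\,[x,A_{\beta}]\equiv0.\]
These are \eqref{rec} for $x=\beta^{\sharp}$ and for $\pair{x}{\beta}=0$ respectively. The general case follows by linearity.
\end{proof}

Since $A_{\beta}(1)=0$, formula \eqref{rec} determines all the operators $A_{\beta}$ from the numbers $n_{\beta}$, by induction on $c_1(\beta)$ and on the degree of $a$. In particular,
\begin{equation}\label{support}
A_{\beta}=0\quad\text{ unless $\beta$ is a sum of elements of }\Sigma.
\end{equation}
If $c_1(\beta)=2$, the last sum in \eqref{rec} is empty. What remains is the twisted Leibniz rule of a divided difference, and hence
\begin{equation}\label{dd}
A_{\beta}(f)=n_{\beta}\,\frac{|\beta|^2}{2}\cdot\frac{f-s_{\beta}f}{\beta^{\sharp}}\qquad(f\in\sym V).
\end{equation}
The quotient is formed in $\sym V$ and then mapped to $H_S^{\bl}(M)$.

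\subsection{Reflections}\label{4b}

\begin{proposition}\label{simple}
Every element of $\Sigma$ is a simple coroot. If the action is nondegenerate, then
\begin{equation}\label{full}
\Sigma=\{\ad_1,\ldots,\ad_r\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\beta\in\Sigma$, and let $x\in V$ satisfy $\pair{x}{\beta}=0$. The operator $A_{\beta}$ descends to $H^{\bl}(M)$, where $\beta^{\sharp}x^N=0$ for degree reasons. By \eqref{dd},
\[ 0=A_{\beta}(\beta^{\sharp}x^N)=n_{\beta}|\beta|^2x^N\quad\text{ in }H^{\bl}(M).\]
So the polynomial \eqref{vol} vanishes on the hyperplane $\beta^{\perp}$, and $\beta$ is proportional to a coroot. Coroots are primitive in $\Q$ and $c_1(\beta)>0$, so $\beta$ is a positive integer multiple of a positive coroot. Since $c_1(\beta)=2$, it is a simple coroot by \eqref{even}.

Suppose $\ad_i\notin\Sigma$. By \eqref{support}, we have $\pair{\varpi_i}{\beta}=0$ whenever $A_{\beta}\neq0$. Proposition \ref{correction} excludes this for a nondegenerate action.
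\end{proof}

Thus \eqref{full} holds in the situations of both Theorem \ref{thmA} and Theorem \ref{thmB}. \emph{We assume it from now on.} It implies $c_1(M)=2\rho$. By \eqref{support}, it also implies that $\star$ is defined on $QH_S^{\bl}(M):=H_S^{\bl}(M)[q_1,\ldots,q_r]$. Put $n_i:=n_{\ad_i}$. Choose a fixed point $o$, and define $\xi:V\to H_S^2$ by $\xi(x):=x|_o$.

\begin{proposition}\label{ring}
The map $\xi$ defines a linear action on $X$. The identity of $V$ induces an isomorphism of $H_S$-algebras
\[ \Phi:H_S^{\bl}(X)\xrightarrow{\sim}H_S^{\bl}(M),\]
which maps $H^2_S(X;\ZZ)$ onto $H_S^2(M;\ZZ)$.
\end{proposition}
\begin{proof}
By \eqref{dd}, the $H_S$-linear operator $1-n_i^{-1}\alpha_iA_{\ad_i}$ sends the class of $f\in\sym V$ to the class of $s_if$. So the action of $W$ on $H_S\otimes\sym V$ descends to the quotient $H_S^{\bl}(M)$.

Let $\mathcal{H}\subset\sym V$ be a graded $W$-stable complement of $I$. By Lemma \ref{kirwan}(1), the $W$-equivariant map $H_S\otimes\mathcal{H}\to H_S^{\bl}(M)$ is bijective. Since $\mathcal{H}^W=\QQ$, we get $H_S^{\bl}(M)^W=H_S$. The class of any $f\in(\sym V)^W$ therefore lies in $H_S$, and restriction to $o$ shows that it is $\xi(f)$. We obtain a homomorphism
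\[ \Phi:H_S\otimes_{(\sym V)^W}\sym V\to H_S^{\bl}(M).\]
It is bijective because both sides are identified with $H_S\otimes\mathcal{H}$.

The graded $H_S$-algebra homomorphisms from the left-hand side to $H_S$ are the elements of $W\xi$. So the fixed components of $M$ can be labelled $M_{\eta}$, $\eta\in W\xi$, in such a way that $x\in V$ restricts to $\eta(x)$ at the points of $M_{\eta}$.

Since $H^{\bl}(M;\ZZ)$ is concentrated in even degrees, every $x\in P$ has an integral equivariant lift. Hence $\eta(x)-\eta'(x)$ is integral for all $\eta,\eta'\in W\xi$. In particular, $\xi(\alpha_i)=\xi(\varpi_i)-\xi(s_i\varpi_i)$ is integral. So $\xi$ defines a linear action, and the domain of $\Phi$ is $H_S^{\bl}(X)$ by \eqref{borel}. Finally, on either manifold, a class $x+\ell$ with $x\in V$ and $\ell\in H_S^2$ is integral if and only if $x\in P$ and $\xi(x)+\ell$ is integral.
\end{proof}

\begin{proposition}\label{quantum}
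The substitution $q_i\mapsto n_iq_i$ extends $\Phi$ to a ring isomorphism $QH_S^{\bl}(X)\simeq QH_S^{\bl}(M)$.
\end{proposition}
\begin{proof}
Identify the two equivariant cohomology rings by $\Phi$. Let $A^X_{\beta}$ be the operators of the linear action, and put $n^{\beta}:=\prod_in_i^{\pair{\varpi_i}{\beta}}$. Lemma \ref{recursion} applies to $X$, with all $n_i$ replaced by 1. So the families $A_{\beta}$ and $n^{\beta}A^X_{\beta}$ satisfy the same recursion, and they are equal. The extended map therefore intertwines quantum multiplication by the elements of $V$. These elements generate the quantum rings over $H_S[q_1,\ldots,q_r]$, because each $q_i$ has positive degree.
\end{proof}

\section{The isotropy submanifolds}\label{5}
In this section $S=S^1$, and we continue to assume \eqref{full}. Write $H_S=\QQ[t]$. We regard each $\eta\in W\xi$ as a coweight, so that $\eta(x)=\pair{x}{\eta}t$. For $k\geqslant1$, let $M^{(k)}$ and $X^{(k)}$ be the fixed sets of $\ZZ/k\subset S^1$. They are closed Hamiltonian $S^1$-manifolds.

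\subsection{Comparison of cohomology}\label{5a}
After inverting $t$, the map $\Phi$ gives isomorphisms
\[ H^{\bl}(X_{\eta})[t^{\pm1}]\simeq H^{\bl}(M_{\eta})[t^{\pm1}].\]
On both sides, $x-\pair{x}{\eta}t$ restricts to the ordinary class of $x\in V$. These classes and $t^{\pm1}$ generate the two rings. Setting $t=1$, we see that the same classes generate $H^{\bl}(X_{\eta})$ and $H^{\bl}(M_{\eta})$. So $\Phi$ identifies these two graded rings, and in particular $\dim M_{\eta}=\dim X_{\eta}$. By Lemma \ref{kirwan}(2), we may regard both $H_S^{\bl}(X^{(k)})$ and $H_S^{\bl}(M^{(k)})$ as subrings of $\bigoplus_{\eta}H^{\bl}(X_{\eta})[t]$.

Both symplectic forms have class $2\rho$. Hence, after adding constants, both moment maps take the value $-\pair{2\rho}{\eta}$ on the component labelled $\eta$. We say that $\eta'$ is \emph{lower} than $\eta$ if this value is smaller.

\begin{lemma}\label{inclusion}
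If $M_{\eta}$ and $M_{\eta'}$ lie in the same component of $M^{(k)}$, then $X_{\eta}$ and $X_{\eta'}$ lie in the same component of $X^{(k)}$. Moreover, $H_S^{\bl}(X^{(k)})\subseteq H_S^{\bl}(M^{(k)})$.
\end{lemma}
\begin{proof}
A class in $H_S^2(M;\ZZ)$ restricts at each point of $M^{(k)}$ to an element of $H^2_{\ZZ/k}(\pt;\ZZ)=\ZZ/k$, and this element is locally constant. Applying this to integral lifts of the elements of $P$ gives $\eta-\eta'\in k\Q$. The first assertion now follows from Lemma \ref{components}(1).

Consequently, the idempotent of each component of $X^{(k)}$ is a sum of idempotents of components of $M^{(k)}$. By Lemma \ref{components}(2), the ring $H_S^{\bl}(X^{(k)})$ is generated by these idempotents, $t$ and $V$.
\end{proof}

\subsection{Comparison of normal bundles}\label{5b}

\begin{proposition}\label{normal}
For every $\eta\in W\xi$ and every integer $j\neq0$, the weight-$j$ summands of the normal bundles of $M_{\eta}$ and $X_{\eta}$ have the same rank and the same rational Chern classes.
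\end{proposition}
\begin{proof}
Consider the sum of the weight-$j$ summands of the normal bundle of $M_{\eta}$, over all $j$ with $k\mid j$ and $\pm j>0$. Let $d_k^{\pm}(M,\eta)$ be its rank and $e_k^{\pm}(M,\eta)$ its equivariant Euler class. Define $d_k^{\pm}(X,\eta)$ and $e_k^{\pm}(X,\eta)$ in the same way.

\medskip
\noindent\textit{Step 1: divisibility.} Apply Lemma \ref{kirwan}(3) to $X^{(k)}$ and $M^{(k)}$. By Lemma \ref{inclusion},
\begin{equation}\label{divides}
e_k^{\pm}(M,\eta)\text{ divides }e_k^{\pm}(X,\eta),\quad\text{ and hence }\quad d_k^{\pm}(M,\eta)\leqslant d_k^{\pm}(X,\eta).
\end{equation}

\medskip
\noindent\textit{Step 2: the first Chern class.} Let $\varphi$ be Euler's totient function, and put
\[ \delta^{\pm}(\eta):=\sum_{k\geqslant1}\varphi(k)\big(d_k^{\pm}(X,\eta)-d_k^{\pm}(M,\eta)\big).\]
This is a finite sum of non-negative terms. Since $\sum_{k\mid j}\varphi(k)=|j|$, the number $\delta^+(\eta)-\delta^-(\eta)$ is the sum of the weights at $X_{\eta}$ minus the sum of the weights at $M_{\eta}$. As $c_1(X)=c_1(M)$, the class $c_1^S(X)-c_1^S(M)$ is a multiple of $t$. So this number is independent of $\eta$.

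At the minimum of the moment map $\delta^-$ vanishes, so the number is non-negative. At the maximum $\delta^+$ vanishes, so it is non-positive. Therefore
\begin{equation}\label{balanced}
\delta^+(\eta)=\delta^-(\eta)\quad\text{ for all }\eta.
\end{equation}

\medskip
\noindent\textit{Step 3: the ranks.} We prove $\delta^{\pm}(\eta)=0$, assuming this for all lower labels. By \eqref{divides} and \eqref{balanced}, it suffices to show that $d_k^-(M,\eta)=d_k^-(X,\eta)$ for each $k$ with $d_k^-(X,\eta)>0$.

Let $Y$ be the component of $X^{(k)}$ containing $X_{\eta}$. Since $d_k^-(X,\eta)>0$, it contains some $X_{\eta'}$ with $\eta'$ lower than $\eta$. Let $Y'$ be the component of $M^{(k)}$ containing $M_{\eta'}$. The induction hypothesis at $\eta'$ shows that $Y$ and $Y'$ have the same real dimension, say $2m$. By Lemma \ref{inclusion}, restricting to the labels which occur in $Y'$ defines a homomorphism of $\QQ[t]$-algebras $\iota:H_S^{\bl}(Y)\to H_S^{\bl}(Y')$.

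The map $a\mapsto\int_{Y'}\iota(a)$ is $\QQ[t]$-linear and lowers degrees by $2m$. The module $H_S^{\bl}(Y)$ has a homogeneous basis with one element of degree $2m$ and all others of smaller degree. So this map is a constant multiple of $\int_Y$. The constant is non-zero, because
\[ \int_{Y'}\iota\big((2\rho)^m\big)=\int_{Y'}\omega^m>0.\]
Now let $a\in H_S^{2m}(Y)$ be the class of a point of $X_{\eta}$. It has integral 1, so $\iota(a)\neq0$. It also vanishes on every fixed component other than $X_{\eta}$. Hence $M_{\eta}\subseteq Y'$.

Computing $\dim Y'=\dim Y$ at the label $\eta$, we obtain
\[ d_k^+(M,\eta)+d_k^-(M,\eta)=d_k^+(X,\eta)+d_k^-(X,\eta).\]
Together with \eqref{divides}, this gives the required equality.

\medskip
\noindent\textit{Step 4: the Chern classes.} By Step 3, the two classes in \eqref{divides} have the same degree, so they differ by a factor in $\QQ^{\times}$. Each of them is the product of the Euler classes of the summands of weights $\pm k,\pm2k,\ldots$, and these Euler classes are not zero divisors. By descending induction on $|j|$, the Euler classes of the two weight-$j$ summands differ by a factor in $\QQ^{\times}$. In particular, the two summands have the same rank $d$.

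The equivariant Euler class of a bundle of rank $d$ and weight $j$ is $\sum_ic_i\cdot(jt)^{d-i}$, where the $c_i$ are its ordinary Chern classes. The coefficient of $t^d$ shows that the factor is 1. The other coefficients show that the Chern classes agree.
\end{proof}

\section{Proof of main results}\label{6}

\subsection{Integrality}\label{6a}
The torus $S$ is arbitrary again.

\begin{lemma}\label{integral}
The isomorphism $\Phi$ of Proposition \ref{ring} maps $H_S^{\bl}(X;\ZZ)$ onto $H_S^{\bl}(M;\ZZ)$.
\end{lemma}
\begin{proof}
Let $u_w\in H_S^{\bl}(X;\ZZ)$ be the class of a Schubert variety. It is the lowest non-zero term of the equivariant Chern character of the structure sheaf of that variety. The $T$-equivariant $K$-group of $X$ is spanned by equivariant line bundles \cite{KK}. Hence $u_w$ is the lowest non-zero term of an integer combination of series $\exp(v)$ with $v\in H_S^2(X;\ZZ)$.

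The classes $\Phi(v)$ are integral by Proposition \ref{ring}. So $\Phi(u_w)$ is the lowest non-zero term of the Chern character of a virtual bundle on $(S^{2n+1})^{\dim S}\times_SM$, for any large $n$. This closed manifold has torsion-free cohomology, and on such a space the lowest non-zero term of a Chern character is integral \cite[Section 2.5]{AH}. Thus $\Phi(u_w)\in H_S^{\bl}(M;\ZZ)$.

The classes $\Phi(u_w)$ restrict to the Schubert basis of $H^{\bl}(M;\ZZ)=H^{\bl}(X;\ZZ)$. By the Leray--Hirsch theorem, they form a basis of $H_S^{\bl}(M;\ZZ)$ over $H_S^{\bl}(\pt;\ZZ)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{6b}
Condition \eqref{full} holds by Proposition \ref{simple}. Proposition \ref{ring} and Lemma \ref{integral} provide $\xi$ and $\Phi$, and Proposition \ref{quantum} proves (2). Since all the cohomology groups are torsion-free, (1) amounts to the vanishing of
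\[ u:=\Phi^{-1}\big(\ch_d^S(TM)\big)-\ch_d^S(TX)\in H_S^{2d}(X)\]
for every $d\geqslant1$.

By nondegeneracy, for each $i$ there is $\eta\in W\xi$ with $\eta(\alpha_i)\neq0$. Let $\sigma:S^1\to S$ be a cocharacter which pairs non-trivially with one such $\eta(\alpha_i)$ for each $i$. These cocharacters are Zariski dense and $H_S^{\bl}(X)$ is free over $H_S$. So it suffices to show that the image $u_{\sigma}$ of $u$ in $H^{2d}_{S^1}(X)$ vanishes for each of them.

The construction of $\Phi$ commutes with restriction along $\sigma$, so Proposition \ref{normal} applies to the circle action defined by $\sigma$. On each of its fixed components $X_{\eta}$, the contributions of the two normal bundles cancel. Hence
\begin{equation}\label{flat}
u_{\sigma}|_{X_{\eta}}=\ch_d(TM_{\eta})-\ch_d(TX_{\eta})\in H^{2d}(X_{\eta})
\end{equation}
does not involve $t$. By Lemma \ref{rigid}, $u_{\sigma}=0$.\hfill$\square$

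\subsection{Proof of Theorem \ref{thmB}}\label{6c}
Now \eqref{full} holds by the quantum Chevalley formula. The argument above applies up to \eqref{flat}, for every cocharacter $\sigma$. Since $M=X$, the non-equivariant limit of $u_{\sigma}$ is zero. By \eqref{flat}, all restrictions of $u_{\sigma}$ to fixed components are then zero. Hence $u_{\sigma}=0$ by Lemma \ref{kirwan}(2).\hfill$\square$

\subsection{Proof of Corollary \ref{corC}}\label{6d}
For (1), pass to the non-equivariant limit. The total Pontryagin class $\prod_{\alpha\in R^+}(1+\alpha^2)$ is $W$-invariant, and hence equal to 1. For (2), restrict the equivariant Chern classes to points of $M_{\eta}$ and $X_{\eta}$. The results are the products of the factors $1+w$ over the weights $w$, and they determine the weights by unique factorization. Part (3) follows from Proposition \ref{quantum} and Peterson's presentation $QH_T^{\bl}(G/B)\simeq\OO(\mathcal{Y}_B)$, in the equivariant form of \cite[Theorem A]{Chow}.\hfill$\square$

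\appendix
\section{Two lemmas on linear circle actions}\label{app}
Let $S^1$ act on $X$ through a coweight $\xi$.

\begin{lemma}[Used in Lemma \ref{inclusion}]\label{components}
Let $k\geqslant1$.
\begin{enumerate}
\item If $\eta,\eta'\in W\xi$ and $\eta-\eta'\in k\Q$, then $X_{\eta}$ and $X_{\eta'}$ lie in the same component of $X^{(k)}$.
\item The equivariant cohomology of each component of $X^{(k)}$ is generated by $t$ and $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\eta'=w\eta$. The element $v\mapsto wv+(\eta-\eta')/k$ of the affine Weyl group fixes $\eta/k$. It is therefore a product of affine reflections fixing $\eta/k$ \cite[Chapter V, \S3.3]{Bourbaki}. So $w$ is a product of reflections $s_{\alpha}$ with $k\mid\pair{\alpha}{\eta}$. Replacing $\eta$ by $s_{\alpha}\eta$ does not change this set of roots, so we may assume $\eta'=s_{\alpha}\eta$.

Through a $T$-fixed point of $X_{\eta}$ passes a $T$-invariant rational curve of weight $\pm\pair{\alpha}{\eta}$ whose other fixed point lies in $X_{s_{\alpha}\eta}$. This curve is contained in $X^{(k)}$.

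(2) Let $Z$ be the connected centralizer of $\xi(\ZZ/k)$ in the compact adjoint group. Each component of $X^{(k)}$ is an orbit $Z/T$. By Borel's theorem, its rational cohomology is generated by the Chern classes of the characters of $T$, and these are restricted from $X$. Now apply Lemma \ref{kirwan}(1).
\end{proof}

\begin{lemma}[Used in Section \ref{6b}]\label{rigid}
Suppose that for each $i$ there is $\eta\in W\xi$ with $\pair{\alpha_i}{\eta}\neq0$. Let $d\geqslant1$, and let $u\in H_{S^1}^{2d}(X)$ be a class whose restrictions to the fixed components do not involve $t$. Then $u=0$.
\end{lemma}
\begin{proof}
We use induction on $d$. Since $W$ acts by equivariant diffeomorphisms, the restrictions of $s_iu$ do not involve $t$ either. So
\[ (u-s_iu)|_{X_{\eta}}=\big(\overline{\alpha}_i+\pair{\alpha_i}{\eta}t\big)\cdot(\partial_iu)|_{X_{\eta}}\]
does not involve $t$, where $\overline{\alpha}_i\in H^2(X_{\eta})$ is the ordinary restriction of $\alpha_i$.

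If $\pair{\alpha_i}{\eta}\neq0$, comparing the highest powers of $t$ gives $(\partial_iu)|_{X_{\eta}}=0$. If $\pair{\alpha_i}{\eta}=0$, then $X_{\eta}$ is a union of fibres of $\pi_i$. In this case $\partial_i$ commutes with restriction to $X_{\eta}$, so $(\partial_iu)|_{X_{\eta}}$ does not involve $t$.

If $d\geqslant2$, the induction hypothesis gives $\partial_iu=0$. If $d=1$, then $\partial_iu$ is a constant which vanishes on some fixed component, so it is zero as well. Thus $u$ is $W$-invariant, and hence a multiple of $t^d$. Since its restrictions do not involve $t$, it vanishes.
\end{proof}

\end{document}
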